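\documentclass[12pt]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{situ}[thm]{Situation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\red}{\mathrm{red}}

\title{Smoothness, Derivatives, and Monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\section{INTRODUCTION}

\subsection{Statement}
This note gives a short and elementary proof of the weak form of resolution of singularities.

\begin{thm}[Hironaka]\label{resolution}
Let $k$ be a field of characteristic $0$, let $X$ be a variety over $k$, and let $Z\subsetneq X$ be closed. Then there is a modification $\pi:X_1\to X$ with $X_1$ nonsingular and quasi-projective, for which $\pi^{-1}(Z)_\red$ is a strict divisor of normal crossings.
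\end{thm}

\begin{rem}
For algebraically closed $k$ this is the main theorem of Abramovich and de Jong \cite{AdJ}, who derive it from stable reduction, a torifying blowup, and toroidal resolution. The simplest earlier proof we know is that of Bogomolov and Pantev \cite{BP}, in the form given by Paranjape \cite{P}. It has four parts: Belyi's reduction of the branch locus to sections, the separation of these sections, the local structure of branched covers, and toroidal resolution.

The proof below needs none of these. Apart from the given $X$ and its preliminary modifications, every variety constructed is nonsingular, and every blowup has as center the intersection of two boundary components. The main tool is Taylor's formula in one variable.
\end{rem}

\begin{rem}
Hironaka's theorem \cite{H} is much stronger, as are the results of \cite{W1} and those obtained by weighted blowups \cite{ATW,McQ,W2}. Their proofs construct an invariant of singularities, and the weighted ones need a further step to get from stacks back to nonsingular varieties. No such invariant appears here.
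\end{rem}

\subsection{Structure of the proof}
\begin{enumerate}
\item It is enough to make finitely many given rational functions monomial on some nonsingular projective model of the function field. We do this by adjoining one generator of the field at a time.
\item To pass from $K$ to $K(x)$, we close the given polynomials under $d/dx$. By induction we make finitely many elements of $K$ monomial on a model $S$.
\item Starting from $S\times\PP^1$, we treat the polynomials in order of degree. Once $f'$ is monomial, combinatorial blowups allow us to add the zeros of $f$ to the boundary. A logarithmic vector field shows that they are transversal to it.
\item A model of $K[x]/(f)$ appears as a boundary component, so algebraic extensions need no separate construction.
\end{enumerate}

\subsection{What is not shown}
\subsubsection{Canonicity}
The construction depends on a choice of generators of the function field. As in \cite{AdJ} and \cite{BP}, the map $\pi$ need not be an isomorphism over the nonsingular locus of $X\setminus Z$.

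\subsubsection{Positive characteristic}
We make no claim in characteristic $p$; Remark \ref{char-p} lists the places where the hypothesis is used. Perry and Schreieder \cite{PS} have sketched a proof of resolution for $p$ large relative to the dimension.

\subsection{Acknowledgement of sources}
Projecting to one dimension less and resolving the base goes back to Jung \cite{J}, and is the plan of \cite{dJ,AdJ,BP}. The closest earlier proof is \cite{BP,P}, which also works with a $\PP^1$-bundle and with critical values of polynomials. Closing a family of polynomials under differentiation, and expanding each around the roots of the earlier ones, is the idea behind Thom's lemma in real algebraic geometry and the cell decompositions of Cohen and Denef \cite{C,D}. Related one-variable methods give local resolutions in analysis \cite{CGP,Gr}. Obtaining a resolution of a subvariety from a monomialization in the ambient space is also standard, see \cite{BEV}. Lemmas \ref{order} and \ref{uu} are known, and are reproved for completeness.

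What appears to be new is the inductive condition (c) of Situation \ref{stage}, together with its use in \S\ref{local} and \S\ref{next}. It turns the one-variable method into a global construction with nonsingular varieties.

\subsection{Terminology}
A {\bf variety} is an integral separated scheme of finite type over $k$. A {\bf modification} is a proper birational morphism of varieties. Points are closed points, and $\cO_y$ is the local ring at $y$.

A reduced divisor $D$ on a nonsingular variety is a {\bf strict divisor of normal crossings} if, at each point $y$, the components through $y$ have equations $z_1,\dots,z_r$ forming part of a regular system of parameters. We keep this notation throughout. The empty divisor is allowed.

A {\bf model} of a finitely generated field $K/k$ is a pair $(Y,D)$, where $Y$ is a nonsingular projective variety with function field $K$ and $D$ is a strict divisor of normal crossings. A {\bf monomial} is an element of $K^*$ whose divisor is supported on $D$. At each point it is a unit times $\prod z_i^{n_i}$, with $n_i\in\mathbb Z$. We call $K$ {\bf resolvable} if every finite subset of $K^*$ consists of monomials on some model.

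An {\bf elementary blowup} of $(Y,D)$ is the blowup of the intersection $D_i\cap D_j$ of two distinct components, equipped with the reduced inverse image of $D$. It is again a model, and monomials remain monomials. Let $y'$ lie over a point $y$ of the center. After possibly exchanging $i$ and $j$, the ring $\cO_{y'}$ is a localization of $\cO_y[z_i/z_j]$, and the equations of the boundary components at $y'$ are among $z_i/z_j$ and the $z_l$, $l\ne i$.

A derivation $\theta$ of $K$ is {\bf logarithmic at $y$} if $\theta(\cO_y)\subset\cO_y$ and $\theta z_i\in z_i\cO_y$ for all $i$. The Leibniz rule then gives
\begin{equation}\label{log}
\theta(\mu\cO_y)\subset\mu\cO_y\qquad\text{for every monomial }\mu .
\end{equation}
Taking $\mu=z_i/z_j$, we see that {\em after an elementary blowup, $\theta$ is logarithmic at every point over $y$.}

Besides basic properties of blowups and regular local rings, we quote two textbook facts.
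\begin{itemize}
\item Chow's lemma: every variety has a quasi-projective modification \cite[5.6.1]{EGA}.
\item Conjugacy of primes: if $\cO$ is an integrally closed local domain and $A$ is its integral closure in a finite Galois extension of its fraction field, then the Galois group permutes the maximal ideals of $A$ transitively \cite[Theorem 9.3]{Mat}.
\end{itemize}
We also use the following two lemmas.

\begin{lem}[cf.\ \cite{Go}]\label{order}
Let $M$ be a finite set of monomials on a model. After a sequence of elementary blowups, $M$ is totally ordered by divisibility at every point $y$: for $\mu,\nu\in M$, one of $\mu/\nu$ and $\nu/\mu$ lies in $\cO_y$.
\end{lem}

\begin{proof}
The conclusion persists under further blowups, so we may treat one ratio at a time. Write $\Div(\mu/\nu)=\sum e_iD_i$. Call $(i,j)$ a bad pair, of weight $e_i-e_j$, if $e_i>0>e_j$ and $D_i$ meets $D_j$. If there is no bad pair, we are done.

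Otherwise blow up $D_i\cap D_j$ for a bad pair of maximal weight $w$. This separates $D_i$ from $D_j$. The exceptional components are mutually disjoint and have multiplicity $e=e_i+e_j$, so $e_j<e<e_i$. Suppose one of them forms a bad pair with the strict transform of $D_l$. Then $D_l$ meets $D_i\cap D_j$. If $e>0>e_l$, then $(i,l)$ was bad, and the new weight is $e-e_l<e_i-e_l\le w$. The case $e_l>0>e$ is symmetric. Thus there are fewer bad pairs of weight $w$, and none of larger weight. The process therefore ends.
\end{proof}

\begin{lem}[the $u,u^{-1}$ lemma, {\cite[Theorem 67]{Ka}}]\label{uu}
Let $B$ be an integrally closed local domain. Suppose an element $u$ of its fraction field is a root of a polynomial $c_0T^n+\dots+c_n\in B[T]$ in which some coefficient is a unit. Then $u\in B$ or $u^{-1}\in B$.
\end{lem}

\begin{proof}
Necessarily $n\geq1$. The element $c_0u$ is integral over $B$, so it lies in $B$. If $c_0$ is a unit then $u\in B$, and if $c_0u$ is a unit then $u^{-1}\in B$. Otherwise $(c_0u+c_1)T^{n-1}+c_2T^{n-2}+\dots+c_n$ still has a unit coefficient and has $u$ as a root, and we use induction on $n$.
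\end{proof}

\section{The proof}

\subsection{Reduction steps}\label{reduction}
We first show that {\em Theorem \ref{resolution} holds for $X$ if its function field is resolvable.}

Using Chow's lemma and then blowing up $Z$, we may assume that $X$ is locally closed in $\PP^N$ and that $Z$ is the support of an effective Cartier divisor. Let $\overline X$ be the closure of $X$. We may assume that none of the coordinates $\xi_0,\dots,\xi_N$ vanishes identically on $X$. Choose a form $Q$, of degree $e$ say, which vanishes on $Z$ but not on $X$.

Take a model $(Y,D)$ on which $Q/\xi_0^e$ and all the $\xi_i/\xi_0$ are monomials. By Lemma \ref{order} we may assume that, at each point, one of the $\xi_i/\xi_0$ divides all the others. They then define a birational morphism $\pi:Y\to\overline X$, and $X_1=\pi^{-1}(X)$ is a nonsingular quasi-projective modification of $X$. Outside $D$ the functions $\xi_i/\xi_0$ and $Q/\xi_0^e$ are units, so $\pi^{-1}(Z)\subset D$. Since $\pi^{-1}(Z)$ is the support of an effective Cartier divisor on $X_1$, it is a union of components of $D\cap X_1$, as required.

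That every finitely generated field is resolvable will follow quickly from the next statement, which we prove in \S\S\ref{base}--\ref{next}.

\begin{prp}\label{line}
Let $K$ be resolvable and let $F\subset K[x]$ be a finite set of nonzero polynomials. Then the members of $F$ are monomials on some model $(Y,D)$ of $K(x)$. Moreover, $Y$ can be obtained from $S\times\PP^1$ by successively blowing up centers of codimension $2$, where $(S,\Delta)$ is a model of $K$ and $x$ is the coordinate on $\PP^1$.
\end{prp}

\subsection{Preparing the base}\label{base}
Write $\partial=d/dx$, a $K$-derivation of $K(x)$, and $f'=\partial f$. Enlarge $F$ so that it contains $x$ and the derivative of each of its nonconstant members. List the nonconstant members in order of nondecreasing degree:
$$f_1=x,\quad f_2,\quad\dots,\quad f_n.$$
Each $f_j'$ is then either a constant belonging to $F$, or an $f_i$ with $i<j$. For $f,g$ in this list put
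$$R_{f,g}(T)=\prod_{g(a)=0}\bigl(T-f(a)\bigr)\ \in\ K[T],$$
where $a$ runs over the roots of $g$, with multiplicity, in an algebraic closure of $K$.

Let $C\subset K^*$ be the finite set of all nonzero coefficients of the members of $F$ and of the $R_{f,g}$. Choose a model $(S,\Delta)$ of $K$ on which the elements of $C$ are monomials. This is the only use of the hypothesis on $K$. We will reach the following situation for $j=1,\dots,n$ in turn.

\begin{situ}\label{stage}
We have a model $(Y,D)$ of $K(x)$ such that:
\begin{enumerate}
\item[(a)] $Y$ is obtained from $S\times\PP^1$ by successively blowing up centers of codimension $2$;
\item[(b)] the elements of $C$ and $f_1,\dots,f_j$ are monomials;
\item[(c)] for each $y\in Y$ there is a $g\in\{f_1,\dots,f_j\}$ such that $(g/g')\,\partial$ is logarithmic at $y$.
\end{enumerate}
\end{situ}

The case $j=n$ gives Proposition \ref{line}. For $j=1$ take
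$$Y=S\times\PP^1,\qquad D=(\Delta\times\PP^1)\cup(S\times\{0,\infty\}),$$
on which $x\partial$ is logarithmic everywhere.

Now assume Situation \ref{stage} for some $j<n$, and put $f=f_{j+1}$. By (b) and the ordering of the list, $f'$ is a monomial, and so are $g$ and $g'$ for every $g\in\{f_1,\dots,f_j\}$. Hence the nonzero coefficients of the polynomials
$$R_{f,g}\bigl(f'\cdot(g/g')\cdot T\bigr)\in K(x)[T],\qquad g\in\{f_1,\dots,f_j\},$$
are monomials. Elementary blowups preserve (a), (b) and (c). So by Lemma \ref{order} we may assume in addition:
\begin{enumerate}
\item[(d)] {\em these coefficients are totally ordered by divisibility at every point.}
\end{enumerate}
No further blowup is needed for $f$. We will show that it suffices to add the zeros of $f$ to $D$.

\subsection{Local description}\label{local}
Fix a point $y\in Y$ and a polynomial $g$ as in (c), and write
$$\cO=\cO_y,\qquad \rho=g/g',\qquad\theta=\rho\,\partial,\qquad m=\theta f=\rho f',\qquad h=f/m.$$
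Here $\rho$ and $m$ are monomials, and $\theta$ is logarithmic at $y$.

\begin{lem}\label{key}
Either $h\in\cO$ or $h^{-1}\in\cO$.
\end{lem}

\begin{proof}
We find a root $a$ of $g$ so close to $x$ that $h$ differs from $f(a)/m$ by a regular element, and we then apply (d) to $f(a)/m$.

{\em Taylor expansion.} By \eqref{log}, the derivation $\partial=\rho^{-1}\theta$ maps $\mu\cO$ into $\rho^{-1}\mu\cO$ for every monomial $\mu$. Applying this repeatedly, starting from $\mu=g$ and from $\mu=f'$, we get
$$\rho^ig^{(i)}\in g\cO\quad\text{and}\quad\rho^if^{(i)}\in m\cO\qquad\text{for all }i\ge1.$$
Let $d=\deg g$. Since $\rho g'=g$ and $\mathbb Q\subset\cO$, Taylor's formula gives
\begin{align}
g(x+\rho T)/g(x)&=1+T+r_2T^2+\dots+r_dT^d,&&r_i\in\cO,\label{tg}\\
f(x+\rho T)/m&=h+H(T),&&H\in\cO[T].\label{tf}
\end{align}

{\em A nearby root.} Let $E$ be the extension of $K(x)$ generated by the roots of $g$. Let $A$ be the integral closure of $\cO$ in $E$, and let $B$ be the localization of $A$ at a maximal ideal. Then $B$ is an integrally closed local domain with fraction field $E$, and
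$$B\cap K(x)=\cO.$$
Indeed, by conjugacy of primes, an element of $B\cap K(x)$ lies in the localization of $A$ at every maximal ideal, hence in $A\cap K(x)=\cO$.

The roots of \eqref{tg} are the elements $(a-x)/\rho$, where $a$ is a root of $g$. Their inverses are the roots of the monic polynomial $T^d+T^{d-1}+r_2T^{d-2}+\dots+r_d$. These inverses therefore lie in $B$, and their sum, with multiplicity, is $-1$. As $B$ is local, one of them is a unit. Thus $g$ has a root $a=x+\rho\tau$ with $\tau\in B$. Put $u=f(a)/m$. By \eqref{tf},
$$u-h=H(\tau)\in B.$$

{\em The value at this root.} The element $u$ is a root of $R_{f,g}(mT)$. By (d), one coefficient of this polynomial divides all the others in $\cO$. Dividing by it, we get a polynomial in $\cO[T]$ with a coefficient equal to $1$, so Lemma \ref{uu} applies to $u$.

If $u\in B$, then $h\in B$. If not, then $u^{-1}$ lies in the maximal ideal of $B$. In that case $h/u=1-u^{-1}H(\tau)$ is a unit of $B$, and $h^{-1}\in B$. Since $h\in K(x)$ and $B\cap K(x)=\cO$, the lemma follows.
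\end{proof}

\subsection{Making the next polynomial monomial}\label{next}
Let $D^+$ be the union of $D$ and the support of $\Div f$. We claim that $(Y,D^+)$ is a model satisfying Situation \ref{stage} for $j+1$. Conditions (a) and (b) are clear, so we must check normal crossings and (c). We do this at a point $y$, with the notation of \S\ref{local}. Let $\fm$ be the maximal ideal of $\cO$. By Lemma \ref{key} there are two cases.

\begin{enumerate}
\item[(i)] (Monomial case) $h^{-1}\in\cO$. Then, near $y$, the function $f=mh$ has no zeros outside $D$. It has no poles outside $D$ either, since $x$ and the nonzero coefficients of $f$ are monomials. So $D^+=D$ near $y$, and (c) holds with the same $g$.

\item[(ii)] (Transversal case) $h\in\fm$. Since $\theta f=m$, and $\theta m/m\in\cO$ by \eqref{log}, we have
$$\theta h=1-h\cdot\frac{\theta m}{m}\equiv 1\pmod{\fm}.$$
The linear form $\fm/\fm^2\to\cO/\fm$ induced by $\theta$ thus vanishes on $z_1,\dots,z_r$ but not on $h$. Hence $z_1,\dots,z_r,h$ is part of a regular system of parameters. Near $y$ the divisor $D^+$ is given by $z_1\cdots z_rh=0$, so it has strict normal crossings there. Finally,
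$$(f/f')\,\partial=h\theta.$$
This derivation preserves $\cO$, maps $z_i$ into $z_i\cO$, and maps $h$ into $h\cO$. So (c) holds at $y$ with $f$ in place of $g$.
\end{enumerate}

This completes the induction on $j$ and proves Proposition \ref{line}. \qed

\subsection{Conclusion of proof}
The field $k$ is resolvable, with model $(\operatorname{Spec}k,\emptyset)$. By \S\ref{reduction} and induction on the number of generators, it remains to show that {\em if $K$ is resolvable, then so is every simple extension $K(\alpha)$.}

If $\alpha$ is transcendental, apply Proposition \ref{line} to the numerators and denominators of the given elements.

Suppose $\alpha$ is algebraic, with minimal polynomial $f$. Write the given nonzero elements as $p_1(\alpha),\dots,p_s(\alpha)$, with $p_i\in K[x]$ prime to $f$. Apply Proposition \ref{line} to $\{f,p_1,\dots,p_s\}$, obtaining $(Y,D)$.

The closure in $S\times\PP^1$ of the point $f=0$ of the generic fiber is a prime divisor with local ring $K[x]_{(f)}$. Blowing up centers of codimension $2$ does not change this local ring. So its strict transform $W\subset Y$ has function field $K[x]/(f)=K(\alpha)$. The monomial $f$ vanishes along $W$, so $W$ is a component of $D$. Therefore $W$ is nonsingular and projective, and the other components of $D$ cut out on it a strict divisor of normal crossings $D_W$.

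Each $p_i$ is a unit at the generic point of $W$, so its divisor is supported on these other components. Its restriction $p_i(\alpha)$ is therefore a monomial on the model $(W,D_W)$. Hence $K(\alpha)$ is resolvable, and Theorem \ref{resolution} is proved. \qed

\begin{rem}\label{char-p}
Characteristic $0$ was used three times: nonconstant polynomials have nonzero derivative, the factorials in Taylor's formula are invertible, and $E/K(x)$ is separable. All three facts hold in characteristic $p$ if $p$ exceeds the degrees of the members of $F$. The degrees that occur in the course of the induction, however, depend on the equations of $X$ and $Z$, and not only on $\dim X$.
\end{rem}

\end{document}
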